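# Two-Way Visibly Pushdown Transducers with Nested Outputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dartois, Filiot, Reynier and Talbot proved that single-use deterministic two-way visibly pushdown transducers (D2VPT) define exactly the MSO transductions from nested words to words. They left open the case of nested outputs, where the logic must also define the output matching. We settle this case. Producing only well-nested words is not sufficient. We show that a D2VPT defines an MSO transduction to nested words if and only if its outputs are well nested, it has linear size increase, and inverse images of regular languages of nested words are regular. It can then be replaced by a single-use D2VPT that prints every return at the same input position as the matching call. The property is decidable for all D2VPT. For single-use ones, it is ExpTime-hard and in coNExpTime.

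## 1 Introduction

**Three views of a transduction.** For functions on words, MSO transductions, deterministic two-way transducers and copyless streaming transducers are equally expressive [1, 8]. Dartois, Filiot, Reynier and Talbot [7] call this a trinity and extend it to functions from nested words to words. Their two-way model is the single-use D2VPT, and the streaming model comes from Alur and D'Antoni [2].

**Nested outputs.** For tree-to-tree functions, the equivalence between logic and streaming is known [2]. The last section of [7] proposes the D2VPT with well-nested outputs as the third model. It leaves open whether this class is the right one and whether it is decidable.

The obstacle is that a two-way transducer may print a call and its matching return at unrelated places. Let $c$ be a call and $r$ a return. Let $a,b,\bullet$ be distinct leaves, that is, calls followed at once by a return. Four passes over the input compute

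$$f_1:\quad a^nb^m\ \longmapsto\ c^n\bullet c^m\,r^n\bullet r^m .$$

Every output is well nested. However, the two leaves $\bullet$ are siblings exactly when $n=m$. So a regular property of outputs has a non-regular inverse image, and $f_1$ is not an MSO transduction of trees.

Now suppress the second $\bullet$. The transducer still matches its letters in a way that MSO cannot follow. Yet the new function is an MSO transduction of trees, because another transducer can print the returns as $r^mr^n$. A characterisation must therefore take all equivalent transducers into account.

**Contributions.** Call a function *continuous* if inverse images of regular languages of nested words are regular.

- *Expressiveness.* An MSO transduction to words with well-nested outputs is an MSO transduction to nested words if and only if it is continuous. This gives the tree-to-tree trinity (Theorem 1).
- *A forbidden pattern.* Continuity can only fail as it does for $f_1$: two loops move two recognisable places of the output past each other.
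- *Algorithms.* Definability is decidable, even without the single-use restriction (Theorem 2). In contrast, it is undecidable whether an unrestricted D2VPT has only well-nested outputs.

The difficulty lies in the periodic parts of the output, which equivalent transducers may print in very different ways. We retain only their ends, called marks. When the forbidden pattern is absent, the relevant height differences between marks involve no large cancellation (Lemma 7). MSO can then define how the marks are nested, and the periodic parts are regenerated from their lengths.

**Earlier work.** Well-nestedness of outputs is decidable for one-way visibly pushdown transducers [15] and for MSO tree-to-word transductions [13]. See [12] for several kinds of brackets. These results concern the range of the function, not the definability of its matching. To our knowledge, our characterisation and its decidability are new even when the inputs are words.

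The analysis of idempotent loops through periodicity is borrowed from work on one-way definability [4, 10]. We also use the linear size increase theorem of Engelfriet and Maneth [9], and the dimension minimisation theorem of Gallot, Lhote and Nguyễn [11], which extends Bojańczyk's theorem for words [5].

**Organisation of the paper.** Section 2 states the results. Section 3 introduces the forbidden pattern, Section 4 proves the characterisation, and Section 5 gives the algorithms. One routine construction is in the Appendix.

## 2 Transductions with nested outputs

### 2.1 Definitions

A structured alphabet is partitioned into calls and returns. *Nested words* are generated from the empty word by concatenation and by $w\mapsto cwr$, for any call $c$ and return $r$. As logical structures they carry labels, successor, matching and two end markers. A language of nested words is *regular* if it is MSO-definable or, equivalently, visibly pushdown [3].

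Functions are partial and MSO transductions have no parameters. We write $\mathsf{MSO[nw2w]}$ for the transductions from nested words to words. We write $\mathsf{MSO[nw2nw]}$ for those that output nested words together with their matching. MSO transductions compose, and MSO formulas on their outputs translate back to their inputs [6].

A D2VPT [7] is a deterministic two-way machine with a stack. It pushes when it reads a call rightwards or a return leftwards, and pops in the other two cases. Each transition appends a word to the output. It is *single-use* if no run is twice at the same position in the same state, for states that have a transition with nonempty output.

**Definition 1.** A D2VPT is *synchronous* if its outputs are nested and any two matched output letters are printed by transitions reading the same input position.

We use three known results. A function $f$ has *linear size increase* if $|f(w)|=O(|w|+1)$.

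**Theorem A** [7]. *Single-use D2VPT define exactly $\mathsf{MSO[nw2w]}$, effectively.*

**Theorem B** [9]. *The function of a D2VPT is in $\mathsf{MSO[nw2w]}$ if and only if it has linear size increase. This is decidable, and the MSO transduction is computable.*

The theorem in [9] is stated for total deterministic macro tree transducers with regular look-ahead. It applies here because a D2VPT has a regular domain and is effectively a top-down tree-to-string transducer with look-ahead [7]. The latter is a macro tree transducer with monadic output.

**Theorem C** [11]. *Consider an MSO interpretation from ranked trees to relational structures, whose output elements are tuples of input nodes with an index from a finite set. If its output size is linear in the input size, one can compute an MSO transduction defining the same function up to isomorphism.*

### 2.2 Main results

**Theorem 1.** *For a function $f$ from nested words to nested words, the following are equivalent:*

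1. *$f\in\mathsf{MSO[nw2nw]}$;*
2. *$f$ is defined by a streaming tree transducer of [2];*
3. *$f$ is defined by a synchronous single-use D2VPT;*
4. *$f$ is continuous and is defined by a single-use D2VPT;*
5. *$f$ is continuous, has linear size increase, and is defined by a D2VPT.*

The equivalence of 1 and 2 is due to [2]. The main new implication is from 4 to 1.

**Theorem 2.** *It is decidable whether a given D2VPT defines a function of $\mathsf{MSO[nw2nw]}$. If it does, such a transduction can be computed. For single-use D2VPT, the decision problem is ExpTime-hard and in coNExpTime.*

### 2.3 Register transducers

Let $\Delta$ be the output alphabet. A *register transducer* has finitely many states, each with at most $k$ registers. Some states are final, and these have one register. A rule has a head state and at most two child states. It assigns to each register of the head a word over $\Delta$ and the registers of the children. Every register of a child is used exactly once.

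A *derivation* $t$ is a tree of rules with consistent states and a final root. Its output $\mathrm{out}(t)$ is the value of the root register. The *origin* of an output letter is the node whose rule supplies it. The map $\mathrm{out}$ is an MSO transduction to words in which each letter is a copy of its origin.

**Lemma 1.** *From a single-use D2VPT $T$ one can compute, in exponential time, a register transducer with $k$ linear in $|T|$ and the following property. There is a bijection $w\mapsto t_w$ from the domain of $T$ to the derivations, which is an MSO transduction in both directions, and $\mathrm{out}(t_w)=T(w)$.*

The proof is in the Appendix. Until the end of Section 4.3 we fix a register transducer whose outputs are all nested, and we use derivations as inputs.

The *balance* $\|u\|$ of a word is its number of calls minus its number of returns. The *gaps* of an output $v$ are the places $0,\dots,|v|$ between and around its letters. The *height* $H(x)$ of a gap is the balance of the prefix before it. In formulas, a gap is named by the preceding letter or marker.

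## 3 Loops and crossings

### 3.1 Definitions

A *context* is a tree of rules with zero, one or two holes, each carrying a state. It defines a substitution $\sigma$ from the registers of its root to words over $\Delta$ and the registers of its holes. Its *constants* are the maximal nonempty factors over $\Delta$ of these words. There are at most $3k$ of them.

The *type* of a context consists of the states at its root and holes, and of $\sigma$ with each constant replaced by a fixed symbol. There are finitely many types. When contexts are composed, their types determine the resulting type. They also determine how the old constants are concatenated, each once, into the new ones.

A *loop* is a one-hole context with the same state at both ends and an idempotent type. Every one-hole context with the same state at both ends has a power that is a loop.

Let $\ell$ be a loop. Send each register $X$ to the register whose image under $\sigma_\ell$ contains $X$. This map is idempotent. Call its fixed points *stable*. For unstable $Y$ we have $\sigma_\ell(Y)\in\Delta^*$. For stable $X$ we have $\sigma_\ell(X)=\alpha X\beta$, where $\alpha$ and $\beta$ contain no stable register.

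For a loop $\ell'$ of the same type, obtain $\alpha_X(\ell,\ell')$ and $\beta_X(\ell,\ell')$ from $\alpha$ and $\beta$ by replacing each unstable $Y$ with $\sigma_{\ell'}(Y)$. The type determines which of these words are empty. By induction, a composition $\ell_1\cdots\ell_n$ of loops of one type, listed from the top, maps each unstable $Y$ to $\sigma_{\ell_1}(Y)$ and each stable $X$ to

$$\alpha_X(\ell_1,\ell_2)\cdots\alpha_X(\ell_{n-1},\ell_n)\ \sigma_{\ell_n}(X)\ \beta_X(\ell_{n-1},\ell_n)\cdots\beta_X(\ell_1,\ell_2).\tag{1}$$

A *family of dimension $d$* is a derivation with $d$ distinguished occurrences of loops $\ell_1,\dots,\ell_d$, no two sharing a node. For $\mathbf n\in\mathbb N^d$, let $t(\mathbf n)$ be obtained by replacing each $\ell_i$ with $\ell_i^{n_i+1}$. By (1),

$$\mathrm{out}(t(\mathbf n))=s_0\,u_1^{\,n_{\iota(1)}}\,s_1\cdots u_m^{\,n_{\iota(m)}}\,s_m,\qquad m\le 2kd.$$

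Here the $u_j$ are the nonempty words among the $\alpha_X(\ell_i,\ell_i)$ and $\beta_X(\ell_i,\ell_i)$, and $\iota(j)$ is the index of the loop producing $u_j$. We call the powers *blocks* and the possibly empty factors $s_j$ *joints*.

Define $h_0=\mathbf 0$ and $h_j=h_{j-1}+\|u_j\|\,\mathbf e_{\iota(j)}$ in $\mathbb Z^d$. The gaps of joint $j$ have height $h_j\cdot\mathbf n+O(1)$. Vectors are compared componentwise.

For $0<j<m$, consider the bi-infinite word

$$W_j=\cdots u_ju_j\,s_j\,u_{j+1}u_{j+1}\cdots .$$

Joint $j$ is *smooth* if $W_j$ is periodic. All other joints, including $0$ and $m$, are *breaks*.

**Definition 2.** A *crossing* is a pair of breaks $a<b$ such that $\{h_a,h_{a+1},\dots,h_b\}$ has no least element.

For $f_1$, the two leaves $\bullet$ form a crossing, with vectors $(1,0),(1,1),(0,1)$. If the second leaf is suppressed, its joint becomes smooth and the crossing disappears.

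**Lemma 2.** *Let $0<j<m$ and let $P$ be a common multiple of $|u_j|$ and $|u_{j+1}|$. Joint $j$ is smooth if and only if the factor of $W_j$ formed by $s_j$ and $P$ letters on each side has period $P$. In that case $W_j$ has period $P$, and $\|u_j\|$ and $\|u_{j+1}\|$ are both positive, both negative or both zero. Hence the sequence $(h_j)$ is monotone between consecutive breaks.*

*Proof.* A periodic bi-infinite word has every period of its tails. Both tails of $W_j$ have period $P$, so any violation of this period lies in the stated factor. If $W_j$ has period $P$, all its factors of length $P$ have the same balance. ∎

### 3.2 Operations on families

**Lemma 3.** *If some family has a crossing, then some family of dimension 2 has a crossing $a<b$ such that $h_a$ and $h_b$ are incomparable, and every $h_j$ with $a\le j\le b$ is above one of them.*

*Proof.* Take a crossing with $b-a$ minimal. By monotonicity there are breaks strictly between $a$ and $b$. Let $a'$ be the first and $b'$ the last. The ranges $[a,b']$ and $[a',b]$ have least vectors $\mu$ and $\mu'$. They cover $[a,b]$, so $\mu$ and $\mu'$ are incomparable.

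By monotonicity, $\mu$ is attained at a break. If that break were not $a$, we would have $\mu'\le\mu$. Thus $\mu=h_a$, and likewise $\mu'=h_b$.

Keep two coordinates on which $h_a$ and $h_b$ are incomparable. Fix the other parameters at a common multiple $P$ of all the $|u_j|$. This gives a family of dimension 2, whose vectors are the projections of the $h_j$. The new joint containing an old break is a break. Indeed, either it is first or last, or its bi-infinite word still contains the factor of Lemma 2 that violates period $P$. The projected vectors have the required properties. ∎

**Lemma 4 (padding).** *Let $F$ be a family with loops $\ell_i$, and let $\ell'_i$ be loops of the same respective types. There is a family $F'$ with loops $\ell'_i$ whose blocks come in the same order as in $F$, with the following property. Every joint that is smooth in $F'$ is smooth in $F$, with the same bi-infinite word up to a shift.*

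*Proof.* Replace $\ell_i$ by $\ell_i^{L}\ell'_i\,\ell_i^{L}$ and distinguish the middle loop. By (1), each block $u_j^{n}$ becomes

$$u_j^{L-1}\,y_j\,(u'_j)^{n}\,y'_j\,u_j^{L-1}$$

for fixed words $y_j,y'_j$, where $u'_j$ is the corresponding word of the new loop. So the new joint $j$ contains $u_j^{L-1}s_ju_{j+1}^{L-1}$.

Choose $L>P$, where $P$ is a common multiple of all the $|u_j|$ and $|u'_j|$. If the new joint is smooth, this factor has period $P$, so the old joint is smooth by Lemma 2. The two bi-infinite words then have period $P$ and share a factor of length $P$. ∎

### 3.3 Crossings and continuity

**Proposition 1.** *If $\mathrm{out}$ is continuous, no family has a crossing.*

*Proof.* Suppose otherwise, and take a family and a crossing $a<b$ as in Lemma 3. Let $P$ be a common multiple of the $|u_j|$, and consider only $n_1,n_2\ge 2P$.

Call a position of the output a *defect* if its letter differs from the letter $P$ places later. Every defect lies within distance $P$ of a joint. The number of defects at each joint is independent of $\mathbf n$. By Lemma 2, it is positive at every break other than $0$ and $m$.

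So there are MSO-definable gaps $x$ and $y$ at bounded distance from joints $a$ and $b$. Each is either an end of the word or is given by the defect of some fixed rank.

For some constant $C$ and all large $n_1,n_2$, we have $x<y$ and:

- $|H(x)-h_a\cdot\mathbf n|\le C$ and $|H(y)-h_b\cdot\mathbf n|\le C$;
- $H(z)\ge\min(h_a\cdot\mathbf n,\ h_b\cdot\mathbf n)-C$ for all $z\in[x,y]$.

Consider the property that at most $2C$ matched pairs enclose $x$ without enclosing $y$. It is MSO-definable on nested words, and it says that $H\ge H(x)-2C$ on $[x,y]$. It holds when $(h_a-h_b)\cdot\mathbf n\le0$ and fails when $(h_a-h_b)\cdot\mathbf n>4C$.

By continuity, a finite tree automaton recognises its inverse image. For a suitable $N$, this automaton treats alike all $t(\mathbf n)$ in which $n_1$ and $n_2$ are positive multiples of $N$. But $h_a-h_b$ has one positive and one negative coordinate, so both cases occur among these. This is a contradiction. ∎

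## 4 Expressiveness

In Sections 4.1–4.3 we assume that no family has a crossing, and we show that MSO can define the output with its matching.

### 4.1 Marks

For every type of loop, fix one loop $\ell^\circ$ of that type. Let $\pi\ge1$ be a common multiple of the lengths of all nonempty words $\alpha_X(\ell^\circ,\ell^\circ)$ and $\beta_X(\ell^\circ,\ell^\circ)$.

A word is *sloped* if it is a prefix of $uuu\cdots$ for some $u$ with $|u|=\pi$ and $\|u\|\ne0$. A gap is *plain* if it is the centre of a factor $uu$ for such a $u$.

The non-plain gaps, which include both ends, cut the output into *segments*. Every segment is sloped. This is clear for a single letter. In a longer segment, it follows because the factors $uu$ around consecutive gaps overlap in at least $\pi$ letters.

The *marks* are the non-plain gaps, together with the gaps of minimal height in each segment, ends included.

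**Lemma 5.**

1. *The marks are MSO-definable without the matching, and each is within distance $\pi$ of a non-plain gap.*
2. *The factor between consecutive marks is sloped.*
3. *On an interval whose ends are marks, the minimum of $H$ is attained at a mark.*

*Proof.* Within a segment, moving $\pi$ letters to the right changes the height by $\|u\|\neq0$. So the minimal gaps are found among the first $\pi$ or the last $\pi$ gaps, according to the sign. This gives 1. Two consecutive marks lie in one segment, and at least one of them has minimal height in it. This gives 2 and 3. ∎

Call joint $j$ of a family *plain* if it is smooth, $W_j$ has period $\pi$, and $\|u_j\|\ne0$. When all parameters are large, every gap within distance $\pi$ of a plain joint is plain. Such a joint therefore contains no mark.

**Lemma 6.** *If $a\le b$ are non-plain joints of a family, then $\{h_a,\dots,h_b\}$ has a least element.*

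*Proof.* Apply Lemma 4 with the loops $\ell_i^\circ$, and then again with the original loops $\ell_i$. The resulting family has the original words $u_j$ and vectors $h_j$.

A joint that is smooth in it is smooth in all three families, with the same bi-infinite word. That word has period $\pi$, because of the intermediate family. So in the last family each of $a$ and $b$ is either a break or a smooth joint between blocks of balance zero.

Move $a$ leftwards and $b$ rightwards until they are breaks. By Lemma 2, only blocks of balance zero are passed, so the set of vectors is unchanged. It has a least element because there is no crossing. ∎

### 4.2 Comparing heights

For gaps $x,y$ in either order, write $x\sqsubseteq y$ if $H(z)\ge H(x)$ for every gap $z$ between them, inclusive. Equivalently, every matched pair enclosing $x$ encloses $y$.

For a node $\nu$ of a derivation, call an output letter *inside* if its origin is in the subtree at $\nu$, and *outside* otherwise. Let $H_\nu(x)$ be the balance of the inside letters before $x$, and let $\overline H_\nu=H-H_\nu$.

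**Lemma 7.** *There is a computable $B$ such that, for every derivation, every node $\nu$ and all marks $x\sqsubseteq y$,*

$$H_\nu(y)-H_\nu(x)\ge -B.$$

*Proof.* We may assume $x\ne y$.

*Step 1: selecting boundedly many marks.* The output consists of at most $2k+1$ pieces, each entirely inside or entirely outside. Select $x$, $y$, and the first and last marks of each piece, counting its end gaps. Keep those between $x$ and $y$. This gives marks $z_0<\dots<z_p$ with $p<4k+4$ and $\{z_0,z_p\}=\{x,y\}$.

For each $i<p$, one of the following holds:

- **(a)** there is no mark strictly between $z_i$ and $z_{i+1}$;
- **(b)** the letters between them are all inside or all outside.

Indeed, an unselected mark between them lies in a piece whose first mark is at most $z_i$ and whose last mark is at least $z_{i+1}$. Since $p$ is bounded, it suffices to find $B$ for each fixed $p$.

*Step 2: turning the derivation into a family.* Annotate the derivation as follows. Flag $\nu$, and label every node as inside or outside. Colour each letter in the rule at each node by the number of gaps $z_i$ that precede it in the output. Then $H_\nu(z_i)$ and $\overline H_\nu(z_i)$ are linear functions of the numbers of occurrences of the node labels.

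Consider all annotated derivations that describe a node $\nu$ and marks $z_0<\dots<z_p$ satisfying (a) or (b) for each $i$. They form a regular set. Take a deterministic bottom-up automaton $\mathcal A$ for it, whose states also record the transducer state.

We use the decomposition from the usual proof of Parikh's theorem. If the tree is high enough, some path contains more disjoint cycles of $\mathcal A$ than $\mathcal A$ has states. One of these cycles can be removed without changing the set of states occurring in the run. Repeating this leaves an accepted tree $\tau_0$ of bounded size and a list of removed contexts $D_1,\dots,D_d$. Each $D_l$ is a cycle on a state that occurs in $\tau_0$. Let $C$ be a bound, depending only on $\mathcal A$, on the output length of $\tau_0$.

Choose $\omega\geq 1$ such that every $D_l^\omega$ is a loop. Insert these loops into $\tau_0$ at nodes with the right states, stacking them when necessary. This is a family of dimension $d$, and $\mathcal A$ accepts all its members.

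No $D_l$ contains the flag, since the flag is unique in accepted trees. So each $D_l$ is entirely inside or entirely outside. Colours are nondecreasing along every accepted output, so each block has a single colour. Hence, for positive parameters, $z_i$ lies in a fixed joint $j_i$, and $j_0\le\dots\le j_p$. These joints are non-plain, since $z_i$ is a mark in every member.

Define

$$g_j=\frac1\omega\Big(\sum_{D_l\text{ inside}}h_j[l],\ \sum_{D_l\text{ outside}}h_j[l]\Big)\in\mathbb Q^2 .$$

The number $h_{j_i}[l]/\omega$ is the contribution of one copy of $D_l$ to $H(z_i)$. The original tree has the same labels as $\tau_0,D_1,\dots,D_d$ together. Therefore, in the original derivation,

$$\big(H_\nu(z_i),\overline H_\nu(z_i)\big)\ \text{ differs from }\ g_{j_i}\ \text{ by at most } C \text{ in each coordinate.}\tag{2}$$

*Step 3: the vectors $\gamma_i=g_{j_i}$ have a least element.* Fix a member of the family with all parameters at least $\pi$. If (a) holds there for $i$, the factor between $z_i$ and $z_{i+1}$ is sloped. All its blocks then have balances of the same sign, so $g$ is monotone on $[j_i,j_{i+1}]$. If (b) holds, one coordinate of $g$ is constant on that range.

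We prove by induction on $i'-i$ that $\{\gamma_i,\dots,\gamma_{i'}\}$ has a least element. Let $i<i'$. By Lemma 6, and because $h_j\mapsto g_j$ preserves the order, the $g_j$ with $j_i\le j\le j_{i'}$ have a least element $\mu$. It is attained in some range $[j_l,j_{l+1}]$ with $i\le l<i'$.

In case (a), $\mu$ is $\gamma_l$ or $\gamma_{l+1}$, and we are done.

In case (b), let $\mu'$ be least among $\gamma_i,\dots,\gamma_l$ and let $\mu''$ be least among $\gamma_{l+1},\dots,\gamma_{i'}$. Then

$$\mu\le\mu'\le\gamma_l,\qquad \mu\le\mu''\le\gamma_{l+1}.$$

The vectors $\mu,\gamma_l,\gamma_{l+1}$ agree in one coordinate, so $\mu'$ and $\mu''$ agree in it too. Two vectors of the plane that agree in one coordinate are comparable. The smaller one is the required least element.

*Step 4: conclusion.* Return to the original derivation, and let $z$ be a selected mark whose vector $\gamma_i$ is least. By (2),

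$$H_\nu(y)\ge H_\nu(z)-2C,\qquad \overline H_\nu(x)\ge\overline H_\nu(z)-2C.$$

Since $x\sqsubseteq y$, we have $H(z)\ge H(x)$. Together with the second inequality, this gives $H_\nu(z)\ge H_\nu(x)-2C$. So $B=4C$ works. ∎

**Corollary 1.** *The relation $\sqsubseteq$ between marks is MSO-definable on derivations.*

*Proof.* Given marks $x,z$, give the subtree at $\nu$ the weight $H_\nu(z)-H_\nu(x)$. This is a sum of bounded, MSO-definable contributions of its nodes. Let $\psi(x,z)$ state that one of the following holds:

- some subtree has weight greater than $B$, and all its proper subtrees have weights in $[-B,B]$;
- all subtrees have weights in $[-B,B]$, and the whole tree has nonnegative weight.

A finite automaton can check this, so $\psi$ is an MSO formula.

If $x\sqsubseteq z$, all weights are at least $-B$ by Lemma 7, and the total is nonnegative. So $\psi(x,z)$ holds. If $z\sqsubseteq x$ and $H(z)<H(x)$, all weights are at most $B$ and the total is negative. So $\psi(x,z)$ fails.

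We claim that $x\sqsubseteq y$ if and only if $\psi(x,z)$ holds for every mark $z$ between $x$ and $y$, inclusive. If $x\sqsubseteq y$, then $x\sqsubseteq z$ for all these marks. Otherwise, by Lemma 5(3), one of them is strictly lower than $x$. The one closest to $x$ satisfies $z\sqsubseteq x$, again by Lemma 5(3). So $\psi(x,z)$ fails for it. ∎

### 4.3 Rebuilding the output

**Proposition 2.** *If no family has a crossing, then $\mathrm{out}$ is effectively an MSO transduction to nested words.*

*Proof.* Let $x_0<\dots<x_s$ be the marks of an output $v$. Let $w_i$ be the factor between $x_i$ and $x_{i+1}$, and let $\delta_i=\|w_i\|$. By Lemma 5(2), $w_i\in u^*u'$, where $|u|=\pi$, $\|u\|\neq0$ and $u'$ is a proper prefix of $u$. Choose the lexicographically least such pair $(u,u')$. It is MSO-definable, and together with $\delta_i$ it determines $w_i$.

The *skeleton* of $v$ is the nested word

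$$\bullet_0\,d_0\,\bullet_1\,d_1\cdots d_{s-1}\,\bullet_s .$$

Here $d_i=c^{\delta_i}$ if $\delta_i\ge0$ and $d_i=r^{-\delta_i}$ otherwise, for fresh letters $c,r$. The leaf $\bullet_i$ is labelled by the pair $(u,u')$ of $w_i$, and $\bullet_s$ has a special label. We give two MSO transductions, whose composition proves the proposition.

*From the skeleton to $v$.* Suppose $\delta_i\ge0$; the other case is the same with returns. By Lemma 5(3), $w_i$ factors uniquely as

$$e_0\,(c_1e_1)\cdots(c_{\delta_i}e_{\delta_i}),$$

with calls $c_j$ and nested words $e_j$. A factor of balance zero in a sloped word has length less than $\pi^2+\pi$. So the $e_j$ range over a finite set.

An MSO formula can therefore guess $e_0$ at $\bullet_i$ and $c_je_j$ at the $j$-th letter of $d_i$, and check that the concatenation lies in $u^*u'$. Exactly one guess is correct. Substituting these words gives $v$. Its matching consists of the pairs within the $e_j$ and the pairs inherited from the letters $c,r$ of the skeleton.

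*From the derivation to the skeleton.* View the skeleton as an ordered tree with an added root. Its leaves are the marks. The parent of the leaf $x$ has depth $H(x)$. By Lemma 5(3), that parent is an ancestor of the leaf $y$ exactly when $x\sqsubseteq y$.

Call an inner node *principal* if it has a leaf child, and represent it by its first such child. The root is principal. The skeleton contains neither $cr$ nor $rc$, so every other inner node has exactly one child. By Corollary 1, the representatives and the ancestor relation between principal nodes are MSO-definable.

Let $y$ represent a principal node other than the root, and let $x$ represent the nearest principal node strictly above it. The path from the parent of $y$, included, to the parent of $x$, excluded, has

$$D(y)=H(y)-H(x)\ge1$$

nodes. These paths partition the inner nodes other than the root. We need names for their nodes.

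Label each node of the derivation by its contribution to $D(y)$, which is a bounded integer. The derivations with such a distinguished $y$ and these labels form a regular set. Take a deterministic bottom-up automaton for it in which every state is useful.

Every accepted tree has positive total weight. So the trees reaching a state $q$ have a least total weight $\lambda(q)$. At a node with state $q$, add the values $\lambda$ of the children's states to its weight. Subtract $\lambda(q)$ unless the node is the root.

The new weight $\kappa(y,\nu)$ of a node $\nu$ is bounded and MSO-definable. It is nonnegative by minimality of $\lambda(q)$, and because $\lambda(q)>0$ for accepting $q$. The sum telescopes:

$$\sum_\nu\kappa(y,\nu)=D(y).$$

Name the nodes on the path of $y$ by the triples $(y,\nu,i)$ with $1\le i\le\kappa(y,\nu)$. Order them along the path by the preorder of $\nu$ and then by $i$. Ancestry between different paths, and between paths and leaves, is given by $\sqsubseteq$. The left-to-right order of incomparable nodes is the order of their marks.

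This is an MSO interpretation of the skeleton using pairs of input nodes. The skeleton has $O(|v|+1)$ nodes, which is linear in the size of the derivation. By Theorem C, it is given by an MSO transduction. All steps are effective. ∎

### 4.4 Logical equivalences

*Proof of Theorem 1.* Items 1 and 2 are equivalent by [2], and items 4 and 5 by Theorems A and B. Item 1 implies item 4 by Theorem A and backward translation of formulas. Item 4 implies item 1 by Lemma 1 and Propositions 1 and 2.

Assume item 3. Call a factor of the output *locally balanced* if, for every input position, the letters of the factor printed there have balance zero. This property is MSO-definable on the input, because each position prints boundedly many letters. Locally balanced factors have balance zero. By synchrony, the factor from a call to its matching return is locally balanced. That return is therefore the end of the shortest nonempty locally balanced factor starting at the call. This gives item 1.

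Assume item 1. By adding copies, we may arrange that the two letters of each matched output pair are copies of the same input call or of the left marker. Forget the matching and apply the construction in the proof of Theorem A. It first builds a walking transducer with look-around, which prints each letter at the node of which it is a copy. It then simulates this transducer on call positions and removes the look-around. These two steps add only moves without output [7]. The result is synchronous, which gives item 3. ∎

## 5 Decision problems

By Lemma 3 and Propositions 1 and 2, a single-use D2VPT $T$ fails to define a function of $\mathsf{MSO[nw2nw]}$ exactly when some output is not nested or some family of dimension 2 has a crossing. We show how to find either witness in nondeterministic exponential time.

Take the register transducer of Lemma 1. Below, *small* means of size $2^{|T|^{O(1)}}$. The set of types is small. The contexts of each type are generated by a small tree grammar whose nonterminals are types.

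**Lemma 8.** *Given a type and a small system of linear inequalities, one can test in NExpTime whether the balances of the constants of some context of this type satisfy the system.*

*Proof.* Extend each nonterminal with a map recording, for each of its constants, the constant of the whole context in which it ends up. These maps propagate from the top, and the grammar stays small. Each balance is now a linear function of the numbers of applications of the grammar rules. The possible numbers are described by an existential Presburger formula of size linear in the grammar [17]. Satisfiability of such formulas is in NP. ∎

This also detects outputs that are not nested. With one more register, the transducer can guess a gap and keep the two parts of the output separate. We then test whether the first part has negative balance or the total balance is nonzero.

Removing the two loops from a family of dimension 2 leaves three contexts, possibly empty. The *schema* of the family consists of the types of these five parts and their arrangement. It determines $m$ and $\iota$. It also expresses each $u_j$ and $s_j$ as a concatenation of constants of the parts, with no constant repeated within one word.

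**Lemma 9.** *Given a schema and inner joints or end joints $a<b$, one can test in NExpTime whether some family with this schema has breaks at $a$ and $b$.*

*Proof.* We use the classical encoding of words by matrices. Write $u,s,u'$ for $u_j,s_j,u_{j+1}$. By Lemma 2, an inner joint $j$ is smooth exactly when

$$u^{|u'|}s=s\,(u')^{|u|}.\tag{3}$$

In the free group over $\Delta$, commuting is transitive on nontrivial elements, and commuting elements are powers of a common element. Comparing signed lengths, we see that (3) holds exactly when $u$ commutes with $su's^{-1}$.

Embed this group in $\mathrm{SL}_2(\mathbb Z)$, where inversion is linear in the entries. Then $j$ is a break exactly when one of four polynomials is nonzero. Each has degree at most 4 in the entries of the matrix of each constant. So $a$ and $b$ are both breaks exactly when one of at most sixteen products is nonzero, each of degree at most 8 in each matrix. For an end joint, the corresponding factor is omitted.

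To a context, associate the vector of the values of all monomials of degree at most 8 in the matrix of each of its constants. Its dimension is $2^{O(k)}$. Each product above is multilinear in the vectors of the five parts. Moreover, for a fixed rule and fixed types, the vector of a context is multilinear in the vectors of its immediate subcontexts, because every constant is used once.

Start from the bare holes, and repeatedly apply a rule to contexts already kept. Keep the result if its vector is outside the span of the kept vectors of its type. This process stops after keeping a small number of contexts. By multilinearity and induction, their vectors then span those of all contexts of each type.

Consequently, if some choice of five parts makes $a$ and $b$ breaks, some choice of kept contexts does. The kept contexts form a small directed acyclic graph of rules.

The algorithm guesses such a graph and five parts in it. The words in (3) are then given by small straight-line programs. Equality of such programs is decidable in polynomial time [14]. ∎

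*Proof of Theorem 2.* Let $T$ be single-use. To find a crossing, guess a schema and $a<b$, and test two conditions separately:

1. some family with this schema has breaks at $a$ and $b$;
2. some two loops of the prescribed types give vectors $h_a,\dots,h_b$ with no least element.

A crossing satisfies both. Conversely, pad the family in 1 with the loops in 2. By Lemma 4, the joints $a$ and $b$ remain breaks, so they form a crossing.

Condition 1 is tested by Lemma 9. For condition 2, guess for each $j\in[a,b]$ an index $j'\in[a,b]$ and a coordinate $i$ such that $h_{j'}[i]<h_j[i]$. This gives one system of linear inequalities for each loop, and Lemma 8 applies. So definability is in coNExpTime.

For hardness, emptiness of deterministic two-way visibly pushdown automata is ExpTime-complete [7]. Given such an automaton $A$, build a transducer on inputs $c'wr'\,a^nb^m$, where $c',r'$ are fresh. It silently runs $A$ on $w$, treating $c'$ and $r'$ as end markers. If $A$ accepts, it prints $f_1(a^nb^m)$. This transducer is single-use. Its function is empty if $A$ accepts nothing, and is not continuous otherwise.

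For an arbitrary D2VPT, first test linear size increase by Theorem B. If the test fails, the answer is negative. Otherwise compute an equivalent single-use D2VPT and proceed as above. In the positive case, Proposition 2 supplies the transduction. ∎

The order of these tests matters: the class suggested in [7] is undecidable when taken without restriction.

**Proposition 3.** *It is undecidable whether all outputs of a D2VPT are nested.*

*Proof.* Let $p(w)$ and $q(w)$ count the accepting runs of two finite automata on $w$. It is undecidable whether $p(w)\ge q(w)$ for all $w$, since nonnegativity of $\mathbb Z$-rational series is undecidable [16].

Encode $w$ as a sequence of calls followed by $|w|$ returns. A D2VPT can enumerate the runs of an automaton by backtracking, keeping the chosen transitions on its stack. With four such enumerations it prints $c^{p(w)}r^{q(w)}c^{q(w)}r^{p(w)}$. This word is nested exactly when $p(w)\ge q(w)$. ∎

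## 6 Discussion

**Zipping word transductions.** The results also say something about words. Let $g,h$ be MSO word transductions with the same domain and with $|g(w)|=|h(w)|$. Let $g\otimes h$ pair their outputs letter by letter.

Print $g(w)$ as calls, followed by the reverse of $h(w)$ as returns. This nested word and $(g\otimes h)(w)$ are obtained from each other by MSO transductions. By Theorems 1 and 2, $g\otimes h$ is an MSO transduction if and only if inverse images of regular languages under it are regular, and this is decidable.

**Exact complexity.** We have not closed the gap between ExpTime and coNExpTime for single-use transducers. The main obstacle to a deterministic algorithm is Lemma 9, where the matrix entries may have doubly exponentially many digits. For unrestricted D2VPT we claim only decidability.

## A Appendix: proof of Lemma 1

We refine the traversal construction of [7]. Parse the input by $u=\varepsilon$ or $u=cu_1ru_2$, so that the nodes of the parse tree correspond to nested factors.

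A *visit* to a factor $u$ runs from the moment the head enters $u$ until it leaves. It neither reads nor changes the stack present on entry. It is therefore determined by its *entry*, which consists of a state and a direction. Call a visit *productive* if it prints something. The *behaviour* of $u$ records, for each entry, the exit if there is one, and whether the visit is productive.

A state of the register transducer is a behaviour together with a set $E$ of productive entries. There is one register for each entry in $E$, holding the output of that visit. The set $E$ is intended to list the productive visits made by the accepting run. Leaves have $E=\varnothing$.

For $u=cu_1ru_2$, the letters $c,r$ and the behaviours of $u_1,u_2$ determine the behaviour of $u$. They also decompose each terminating visit to $u$ into transitions on $c$ and $r$, and visits to $u_1$ and $u_2$. This decomposition has polynomial length, because no configuration repeats and only one additional stack symbol is involved.

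Given $E$, let $E_1$ and $E_2$ be the productive entries of $u_1$ and $u_2$ used by the visits in $E$. If none is used twice, create a rule labelled $(c,r)$ that assembles the registers according to these decompositions. A unary rule at the root treats the end markers and the accepting run in the same way.

Two productive visits to one factor with the same entry would repeat a printing transition at the same position. By single use, this never happens in an accepting run. So every word in the domain has a derivation, with the correct output. Conversely, every derivation describes an accepting run.

The derivation of a word is unique, since behaviours are determined from the bottom and the sets $E$ from the top. It is an MSO relabelling of the parse tree, with one added root, and the input can be read back from its labels. Finally, $k$ is at most twice the number of states of $T$, and the construction takes exponential time. ∎
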